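\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bp}{\operatorname{bp}}
\newcommand{\sv}{\operatorname{sv}}
\newcommand{\Gnh}{G_{n,1/2}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bfl}{\boldsymbol{\ell}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Partitioning random graphs into bicliques: Optimal profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
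The \emph{biclique partition number} $\bp(G)$ of a graph $G$ is the least number of complete bipartite subgraphs into which its edges can be partitioned. If $G$ has $n$ vertices, then a partition into stars shows that $\bp(G)\le n-\alpha(G)$. Erd\H{o}s conjectured that equality holds for almost all graphs, and Alon disproved this. For the random graph $\Gnh$, the difference $n-\bp(\Gnh)$ is known to lie between $(2+c)\log_2n$ and $(\log n)^{3+o(1)}$, where $c>0$ is a constant.

We determine this difference asymptotically. With high probability,
\[
\bp(\Gnh)=n-(\gamma+o(1))\log_2n,\qquad\text{where}\quad \gamma=1+\sqrt{1+\frac1{\log_2(4/3)}}=2.8464\ldots
\]
As in the work of Heckel and Panagiotou on colourings, we sort partitions by a profile, find the profile that is best in expectation, and realise it by a second moment argument which only asks that all partial profiles are plentiful. The main step is a sharp bound for the number of minimal graphs with a given value of $|V(H)|-\bp(H)$.
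\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A \emph{biclique} is a complete bipartite graph, and a \emph{biclique partition} of a graph $G$ is a family of bicliques in $G$ that contains every edge exactly once. The smallest size of such a family is the \emph{biclique partition number} $\bp(G)$. It will be convenient to work with the \emph{saving}
\[
\sv(G)=|V(G)|-\bp(G).
\]
We study these quantities for the random graph $\Gnh$, which is uniformly distributed over all graphs on $[n]=\{1,\dots,n\}$. An event holds \emph{with high probability (whp)} if its probability tends to $1$ as $n\to\infty$. All logarithms are to the base $2$, and throughout the paper
\begin{equation}\label{eq:constants}
\beta=\log\frac43,\qquad \gamma=1+\sqrt{1+1/\beta},\qquad\text{so that}\qquad \gamma^2-2\gamma=1/\beta .
\end{equation}

\paragraph{Some History.}
The subject begins with the theorem of Graham and Pollak~\cite{GP} that $\bp(K_n)=n-1$. In any graph, the edges can be partitioned into stars whose centres avoid a largest independent set, and so $\sv(G)\ge\alpha(G)$. In the 1980s Erd\H{o}s conjectured that this is an equality for almost all graphs, see~\cite{KRW}. This would give $\sv(\Gnh)=(2+o(1))\log n$ whp.

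Alon~\cite{Alon} refuted the conjecture by showing that, for most $n$, whp $\sv(\Gnh)\ge\alpha(\Gnh)+1$. Alon, Bohman and Huang~\cite{ABH} then showed that it fails by a constant factor. In the other direction, Chung and Peng~\cite{CP} proved that the saving is at most polylogarithmic. Together, these results say that for some $c>0$ and every $\eps>0$, whp
\begin{equation}\label{eq:previous}
(2+c)\log n\le \sv(\Gnh)\le(\log n)^{3+\eps}.
\end{equation}
More is known for sparser random graphs. Bohman and Hofstad~\cite{BH} found a threshold $p_0\approx0.312$ such that whp $\sv(G_{n,p})=\alpha(G_{n,p})$ for constant $p<p_0$, whereas $\sv(G_{n,p})=(1+\Theta(1))\alpha(G_{n,p})$ for $p_0<p<1/2$. Their theorem stops short of the case $p=1/2$ that Erd\H{o}s asked about. To the best of our knowledge, \eqref{eq:previous} has remained the best estimate there, leaving open even whether the saving has order $\log n$.

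\paragraph{Singles and Pairs.}
Let us explain informally where the answer comes from. The saving of a graph is at least that of any induced subgraph, so we look for small vertex sets that can be decomposed economically. Take $k_1$ single vertices and $k_2$ pairs of vertices, and suppose that the graph they induce is the disjoint union of $k_2$ bicliques, each having one of the pairs as a side. Then the saving is at least $d=k_1+k_2$. Bicliques with a side of size two are also the source of the improvements in~\cite{ABH,BH}.

The edges between two of these $d$ parts have the required form with probability $1/2$, unless both parts are pairs, in which case the probability is $3/8$. The expected number of such structures is therefore roughly
\[
n^{d+k_2}\,2^{-(d^2+\beta k_2^2)/2}.
\]
For given $d$ this is largest at $k_2=\beta^{-1}\log n$, and it then exceeds $1$ as long as $d<\gamma\log n$.

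The difficulty is to rule out everything else. The smaller sides of the bicliques may have any size and may overlap in any way. Moreover, it does not suffice to count partitions in place of graphs. Between two pairs there are seven ways to place the bicliques but only six resulting graphs, and this difference changes the constant.

\paragraph{Results.}
Our main result is that the structure just described is asymptotically optimal.

\begin{theorem}\label{thm:main}
With $\gamma=2.8464\ldots$ as in \eqref{eq:constants}, whp
\[
\bp(\Gnh)=n-(\gamma+o(1))\log n .
\]
\end{theorem}

So the saving of almost every graph is of logarithmic order, and it exceeds the value conjectured by Erd\H{o}s by the factor $\gamma/2+o(1)$, where $\gamma/2=1.4232\ldots$

The plan of the proof is taken from the work of Heckel and Panagiotou~\cite{HP} on colourings of random graphs. They record the sizes of the colour classes in a profile and identify the profile with the largest expectation. They then count only a well-behaved subfamily of the colourings, and show that its second moment is governed by the expected numbers of \emph{partial} colourings. A biclique partition does not come with a partition of the vertices, so we first have to supply one. We do this with a theorem of Lov\'asz~\cite{Lovasz}, which turns the smaller sides of the bicliques into the edges of a forest. The trees of this forest play the role of the colour classes. In contrast to~\cite{HP}, the second moment is short here, and most of the work goes into the first moment.

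\paragraph{Outline.}
Section~\ref{sec:general} sets up the framework and states two results, Theorems~\ref{thm:count} and~\ref{thm:tame}, which give the two halves of Theorem~\ref{thm:main}. Section~\ref{sec:prelim} collects some tools. In Section~\ref{sec:overview} we reduce Theorem~\ref{thm:count} to three propositions. The first and second moment calculations follow in Sections~\ref{sec:first} and~\ref{sec:second}, and the optimisation over profiles in Section~\ref{sec:optimal}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:final}. The appendix lists the numerical values that we use, all of which can be checked by hand.

\section{Profiles and the general results}\label{sec:general}

\subsection{Critical graphs}

We write $A\times X$ for the biclique with sides $A$ and $X$, and call $A$ its \emph{head} and $X$ its \emph{tail}. Since the edges at one vertex form a biclique,
\begin{equation}\label{eq:monotone}
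\sv(G)\ge\sv(H)\qquad\text{for every induced subgraph $H$ of $G$.}
\end{equation}

\begin{definition}
Let $d\ge1$ be an integer.
\begin{enumerate}[a)]
\item A graph $H$ is \emph{$d$-critical} if $\sv(H)\ge d$ and every proper induced subgraph of $H$ has saving less than $d$.
\item A finite family of sets, with repetitions allowed, is a \emph{hyperforest} if for every $j\ge1$ the union of any $j$ members has at least $j+1$ elements.
\end{enumerate}
\end{definition}

Every graph with saving at least $d$ has a $d$-critical induced subgraph. The next lemma extends the reduction to partitions without stars that is used in~\cite{Alon,CP}.

\begin{lemma}\label{lem:critical}
A $d$-critical graph $H$ on $k$ vertices has a partition into at most $k-d$ bicliques $A\times X$, each with $|A|\le|X|$, whose heads form a hyperforest.
\end{lemma}

\begin{proof}
Take a smallest partition, and let the head of each biclique be a smaller side. Suppose that the union $U$ of some $j\ge1$ heads has at most $j$ elements. Deleting $U$ removes at most $j$ vertices and all edges of at least $j$ bicliques. Hence $\sv(H-U)\ge\sv(H)\ge d$, a contradiction.
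\end{proof}

\subsection{Tame profiles}

A partition of a vertex set has \emph{profile} $\bfk=(k_1,k_2)$ if it consists of $k_1$ parts of size one and $k_2$ parts of size two. A \emph{partial profile} of $\bfk$ is a pair $\bfl=(\ell_1,\ell_2)$ of integers with $0\le\ell_i\le k_i$.

A graph \emph{fits} such a partition if no part contains an edge and, for any two parts, the set of edges between them is empty or of the form $P\times Y$, where $P$ is one of the two parts, $|P|=2$, and $Y$ is a subset of the other part.

\begin{lemma}\label{lem:fit}
Fix a partition with profile $\bfk$. Every graph that fits it has saving at least $k_1+k_2$. A uniformly random graph fits it with probability
\[
q_{\bfk}=2^{-k_2-\binom{k_1+k_2}2-\beta\binom{k_2}2}.
\]
\end{lemma}

\begin{proof}
Choose one representation $P\times Y$ for each two parts that are joined by an edge, and merge the bicliques with the same head $P$. This gives a partition into at most $k_2$ bicliques. For the second claim, note that one of the $2$ possible edge sets is allowed between two singles, two of the $4$ between a single and a pair, and six of the $16$ between two pairs.
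\end{proof}

The following condition says that all partial profiles have a large expectation. It corresponds to the hypothesis on partial colourings in the main theorem of~\cite{HP}, from where we also borrow the name.

\begin{definition}\label{def:tame}
A sequence $\bfk=\bfk(n)$ of profiles is \emph{tame} if there is a constant $\eps\in(0,1/2)$ such that for all large $n$ and all partial profiles $\bfl$ of $\bfk$,
\[
\tfrac12\big((\ell_1+\ell_2)^2+\beta\ell_2^2\big)\le(1-\eps)(\ell_1+2\ell_2)\log n .
\]
\end{definition}

\subsection{The general results}

The first result is a counting statement that does not involve $n$.

\begin{theorem}\label{thm:count}
Uniformly for $1\le d\le k$, the number of $d$-critical graphs on $[k]$ is at most
\[
2^{\binom k2-\max\{kd/\gamma,\;k^2/200\}+o(k^2)}\qquad\text{as }k\to\infty .
\]
\end{theorem}

The second says that tame profiles are realised.

\begin{theorem}\label{thm:tame}
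If $\bfk$ is tame, then whp $\sv(\Gnh)\ge k_1+k_2$.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Skeletons}

A \emph{skeleton} of a family of subsets of a set $V$ is a choice of a two-element subset $e(A)\subseteq A$ for each member $A$, such that the $e(A)$ are distinct and form a forest on $V$. We say that $A$ \emph{belongs to} the tree that contains $e(A)$. Isolated vertices count as trees, and $|T|$ denotes the order of a tree $T$, that is, its number of vertices.

\begin{theorem}[Lov\'asz \cite{Lovasz}]\label{thm:lovasz}
Every hyperforest has a skeleton.
\end{theorem}

A member $A$ of size three is called a \emph{triple}, and the element of $A\setminus e(A)$ is its \emph{third vertex}. We call a tree $T$ of a skeleton \emph{neat} if the following holds: whenever a triple $A$ belongs to $T$ and its third vertex lies in another tree $T_0$, both components of $T-e(A)$ have at least $|T_0|$ vertices.

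\begin{lemma}\label{lem:neat}
If a family of sets of size two or three has a skeleton, then it has a skeleton in which every tree is neat.
\end{lemma}

\begin{proof}
Choose a skeleton that maximises $\sum_T|T|^2$. Let $A=\{u,v,w\}$, where $e(A)=uv$ lies in $T$ and $w$ lies in $T_0\ne T$. Let $T_u\ni u$ and $T_v\ni v$ be the components of $T-uv$. Replacing $uv$ by $uw$ gives another skeleton and changes the sum by $2|T_u|(|T_0|-|T_v|)$. So $|T_0|\le|T_v|$, and by symmetry $|T_0|\le|T_u|$.
\end{proof}

\subsection{Basic bounds}

\begin{lemma}\label{lem:cut}
Let $L\ge2$ be an integer. A tree with at least $L$ vertices and maximum degree at most $L$ can be split, by deleting edges, into trees of order between $L$ and $L^2$.
\end{lemma}

\begin{proof}
Root the tree, and take a deepest vertex whose subtree has at least $L$ vertices. This subtree has at most $1+L(L-1)$ vertices. If fewer than $L$ vertices lie outside it, then the whole tree has order at most $L^2$. Otherwise cut it off and use induction.
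\end{proof}

We also need the classical Schur test.

\begin{lemma}\label{lem:schur}
Let $K$ be a symmetric matrix with non-negative entries. If $Kw\le\lambda w$ holds entrywise for some positive vector $w$, then the operator norm of $K$ is at most $\lambda$.
\end{lemma}

\section{Proof overview for Theorem~\ref{thm:count}}\label{sec:overview}

Once the heads are known, a graph is determined by the tails, so we have to count the possible tails. We order the trees of a skeleton and cut the adjacency matrix into \emph{strips}. The columns of a strip are the vertices of one tree, and its rows are the vertices of all earlier trees. On the side of the columns we remember only the skeleton. On the side of the rows we remember up to three vertices of each head. This extra information is needed to get six rather than seven possibilities between two trees of order two.

\subsection{Definition of a strip}

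\begin{definition}
A \emph{row system} $\cR$ consists of a finite set $R$, a family of subsets of $R$ of size two or three, called \emph{heads}, and a skeleton of this family. Each head of size two is declared to be either a \emph{firm pair} or a \emph{loose pair}.
\begin{enumerate}[a)]
\item A set $x\subseteq R$ is \emph{admissible} if it contains no firm pair.
\item For $U\subseteq R$, let $m(U)$ be the number of subfamilies of pairwise disjoint heads contained in $U$, including the empty subfamily.
\item For a tree $T'$, let
\[
N(\cR,T')=\sum_{(x_e)}\ \prod_{v\in V(T')}m\Big(R\setminus\bigcup_{e\ni v}x_e\Big).
\]
The sum is over all assignments of an admissible set $x_e$ to each edge $e$ of $T'$ such that adjacent edges receive disjoint sets.
\end{enumerate}
\end{definition}

We measure $N(\cR,T')$ against the trivial allowance of one bit for each entry of the strip. Set
\[
\begin{array}{c|cccc}
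s&1&2&3&s\ge4\\ \hline
\omega_s&1&1+\beta&1.752&2+0.268(s-4)\\
\sigma_s&0.3057&0.36&0.396&0.452+0.011(s-4)
\end{array}
\]
and define
\begin{equation}\label{eq:F}
F(1,1)=1,\qquad F(s,t)=\omega_s+(t-2)\sigma_s\quad\text{for }s\ge1,\ t\ge2 .
\end{equation}
Roughly speaking, $F(s,t)$ is the number of bits saved between trees of order $s$ and $t$. For very large trees a cruder estimate is enough. Define the \emph{gain} of a head $A$ in a row system by
\begin{equation}\label{eq:gain}
g(A)=\begin{cases}
0.011&\text{if $A$ is a firm pair,}\\
-0.095&\text{if $A$ is a loose pair,}\\
0.057&\text{if $A$ is a triple whose third vertex lies in a tree of order two,}\\
0.066&\text{if $A$ is any other triple,}
\end{cases}
\end{equation}
and let $g(T)$ be the total gain of the heads that belong to $T$.

\subsection{Three propositions}

\begin{proposition}\label{prop:strip}
Let $\cR$ be a row system. Let $\cS$ be a set of neat trees of its skeleton, such that no loose pair belongs to a tree of $\cS$ and all trees of order at most two are in $\cS$. Then for every tree $T'$ of order $t\ge2$,
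\[
\log N(\cR,T')\le t|R|-\sum_{T\in\cS}F(|T|,t)-(t-2)\sum_{T\notin\cS}g(T).
\]
\end{proposition}

Multiplying over the strips reduces the count to an optimisation over the orders of the trees.

\begin{proposition}\label{prop:count}
Let $1\le d\le k$ and $L=\lceil k^{1/4}\rceil$. Let $W(k,d)$ be the minimum of $\sum_{i<j}F(s_i,s_j)$ over all integer sequences $1\le s_1\le\dots\le s_D\le L^2$ with $D\ge d$ and $\sum_is_i=k$. Then, uniformly in $d$, the number of $d$-critical graphs on $[k]$ is at most
\[
2^{\binom k2-W(k,d)+o(k^2)}.
\]
\end{proposition}

\begin{proposition}\label{prop:optimal}
Uniformly for $1\le d\le k$, we have $W(k,d)\ge\max\{kd/\gamma,\,k^2/200\}-o(k^2)$.
\end{proposition}

Theorem~\ref{thm:count} is immediate from the last two statements. Propositions~\ref{prop:strip} and~\ref{prop:count} are proved in \S\ref{sec:first}, and Proposition~\ref{prop:optimal} in \S\ref{sec:optimal}.

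\section{The first moment}\label{sec:first}

\subsection{Reduction to one and two columns}

Let $\cR$ be a row system. Given positive weights $(a_u)_{u\in R}$, we write $a^U=\prod_{u\in U}a_u$ and
\[
S(U)=\sum_{x\subseteq U\text{ admissible}}a^x\,m(U\setminus x).
\]
We call the weights \emph{feasible} if $a^US(U)\le1$ for all $U\subseteq R$. Note that $S(U)$ is non-decreasing in each weight.

\begin{lemma}\label{lem:columns}
If the weights are feasible and $T'$ is a tree of order $t\ge2$, then
\[
N(\cR,T')\le N(\cR,K_2)\,(a^R)^{-(t-2)} .
\]
\end{lemma}

\begin{proof}
Fix two leaves $v_0,v_1$ of $T'$. Suppose that each vertex $v$ of $T'$ is given a set $U_v\subseteq R$, with $U_{v_0}=U_{v_1}=R$. Let
\[
N^*=\sum_{(x_e)}\prod_vm\Big(U_v\setminus\bigcup_{e\ni v}x_e\Big),
\]
where we now also require $x_e\subseteq U_v$ whenever $v\in e$. We prove by induction on $t$ the stronger statement
\begin{equation}\label{eq:columns}
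N^*\le N(\cR,K_2)\prod_{v\ne v_0,v_1}\frac1{a^{U_v}} .
\end{equation}

Suppose first that $T'$ is a path. Let $z$ be the vector indexed by admissible sets with $z(x)=m(R\setminus x)$, so that $\|z\|_2^2=N(\cR,K_2)$. For an inner vertex $v$, let $K_v(x,x')=m(U_v\setminus(x\cup x'))$ if $x$ and $x'$ are disjoint subsets of $U_v$, and $K_v(x,x')=0$ otherwise. Then $N^*=\langle z,(\prod_vK_v)z\rangle$, with the product taken along the path. For $x\subseteq U_v$,
\[
\sum_{x'}K_v(x,x')\,a^{x'}=S(U_v\setminus x)\le a^x/a^{U_v},
\]
and for all other $x$ the left-hand side is zero. By Lemma~\ref{lem:schur}, $\|K_v\|\le1/a^{U_v}$, which gives~\eqref{eq:columns}.

Otherwise $T'$ has a third leaf $v$, and its neighbour $v'$ is neither $v_0$ nor $v_1$. Fix $x=x_{vv'}$ and apply the induction hypothesis to $T'-v$, with $U_{v'}\setminus x$ in place of $U_{v'}$. Summing over $x$ yields
\[
N^*\le N(\cR,K_2)\prod_{w\ne v_0,v_1,v}\frac1{a^{U_w}}\ \sum_{x\subseteq U_v\text{ admissible}}a^x\,m(U_v\setminus x).
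\]
The last sum is $S(U_v)\le1/a^{U_v}$.
\end{proof}

\subsection{Two columns}

By definition, $N(\cR,K_2)$ counts the \emph{configurations} $(x,M_1,M_2)$, where $x$ is admissible and each $M_i$ is a family of disjoint heads that avoid $x$. We say that a vertex is \emph{free in column $i$} if it lies neither in $x$ nor in a member of $M_i$.

We begin with the case where the heads are the edges of a forest $T$ and all of them are loose. The configurations of $T$ then correspond to the matchings of the Cartesian product of $T$ and $K_2$. An edge is \emph{doubled} if it lies in $M_1\cap M_2$, and \emph{pendant} if it contains a leaf.

\begin{lemma}\label{lem:ladder}
Let $T$ be a tree of order $s$.
\begin{enumerate}[a)]
\item $T$ has at most $4^s$ configurations.
\item At most $2\cdot3^{s-1}$ of them have no doubled edge.
\item If $s\ge4$ and $e$ is a pendant edge, then at most $64\cdot3.32^{s-4}$ of them satisfy $e\not\subseteq x$.
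\end{enumerate}
\end{lemma}

\begin{proof}
For a forest $T$ and a set $E$ of edges, let $\nu(T,E)$ be the number of configurations in which no edge of $E$ is doubled. Let $u$ be a leaf with neighbour $p$. In at most half of the configurations counted by $\nu(T-u,E)$ the vertex $p$ is free in column~$1$. Indeed, if $p$ is also free in column~$2$ we add it to $x$, and if not we exchange $M_1$ and $M_2$. This is an injection into the configurations in which $p$ is not free in column~$1$. Distinguishing whether the edge $up$ is used in no, one or both columns, we obtain
\begin{equation}\label{eq:ladder}
\nu(T,E)\le3\,\nu(T-u,E)+\mathbf 1_{up\notin E}\;\nu(T-u-p,E).
\end{equation}
An isolated vertex contributes a factor $2$. So a), for all forests, and b) follow by induction.

For c), there are as many configurations with $e\subseteq x$ as with $e$ doubled, since both kinds correspond to the configurations of the forest obtained by deleting the two ends of $e$. It thus suffices to bound $\nu_s$, the maximum of $\nu(T,\{e\})$ over all trees of order $s$ and pendant edges $e$. The paths of order $1,2,3,4$ have $2,7,22,71$ configurations, and the star of order $4$ has $64$. Hence
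\[
\nu_3=22-2=20,\qquad \nu_4=\max\{71-7,\;64-4\}=64 .
\]
For $s\ge5$, let $w$ be the leaf in $e$ and apply \eqref{eq:ladder} with a leaf $u\ne w$. The forest $T-u-p$ can be extended to a tree in which $w$ is a leaf. Every configuration counted by $\nu(T-u-p,\{e\})$ is a configuration of that tree in which the edge at $w$ is not doubled. So $\nu_s\le3\nu_{s-1}+\nu_{s-2}$. As $\nu_5\le212<64\cdot3.32$ and $3\cdot3.32+1<3.32^2$, the claim follows.
\end{proof}

The next lemma shows that a third vertex is at least as restrictive as firmness.

\begin{lemma}\label{lem:triple}
Let $A$ be a triple of $\cR$ whose third vertex $w$ lies in no firm pair. Replacing $A$ by the firm pair $e=e(A)$ does not decrease $N(\cR,K_2)$.
\end{lemma}

\begin{proof}
We map the old configurations injectively to new ones. If $e\not\subseteq x$, we replace $A$ by $e$ in $M_1$ and $M_2$. In the image, $w$ is free in every column in which $e$ is used.

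If $e\subseteq x$, then $A$ is not used. We remove the two vertices of $e$ from $x$ and continue as follows.
\begin{itemize}
\item If $w$ is not free in column $1$, we add $e$ to $M_1$.
\item If $w$ is free in column $1$ but not in column $2$, we add $e$ to $M_2$.
\item If $w$ is free in both columns, we add $e$ to $M_1$ and $M_2$, and we add $w$ to $x$.
\end{itemize}
The new set $x$ is admissible because $w$ lies in no firm pair. In each of these cases $e$ is used in a column where $w$ is not free, so the image differs from those with $e\not\subseteq x$. The columns in which $e$ is used tell us which case occurred, and so the map is injective.
\end{proof}

\begin{lemma}\label{lem:two}
Under the conditions of Proposition~\ref{prop:strip},
\[
\log N(\cR,K_2)\le2|R|-\sum_{T\in\cS}\omega_{|T|}.
\]
\end{lemma}

\begin{proof}
In each tree of $\cS$ of order three we mark both heads. In every other tree of $\cS$ that has an edge, we mark one head $A$ for which $e(A)$ is pendant. We then replace each unmarked head $A$ of $\cR$ by the loose pair $e(A)$. This does not decrease $N(\cR,K_2)$.

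Since the trees of $\cS$ are neat, the third vertex of a marked triple is either an isolated vertex of the skeleton or lies in the tree to which the triple belongs. In the first case it lies in no pair at all. In the second case it lies in no firm pair, unless the tree has order three. So by Lemma~\ref{lem:triple} we may replace the marked triples one by one by firm pairs, except for those that equal the vertex set of a tree of order three.

Now every head is contained in its tree, and the count is a product over the trees. A tree $T\notin\cS$ contributes at most $4^{|T|}$ by Lemma~\ref{lem:ladder}a). For a tree of order $s$ in $\cS$ the factors are as follows.
\begin{itemize}
\item For $s=1$ and $s=2$ they are $2$ and $6$.
\item For $s=3$ the factor $\sum_xm(V(T)\setminus x)^2$ equals $9+4+4+1+1=19$ for two firm pairs, $9+4+4\cdot1=17$ for a firm pair and a triple, and $9+7\cdot1=16$ for two triples.
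\item For $s\ge4$ it is at most $64\cdot3.32^{s-4}$, by Lemma~\ref{lem:ladder}c).
\end{itemize}
In all cases the factor is at most $2^{2s-\omega_s}$.
\end{proof}

\subsection{Feasible weights}

The firm pairs of a row system form a forest on $R$, whose trees we call \emph{firm components}. Set
\[
h(1)=0,\quad h(2)=0.046,\quad h(3)=0.091,\quad h(j)=0.149+0.011(j-4)\ \text{ for }j\ge4 .
\]

\begin{lemma}\label{lem:weights}
Let $\cR$ be a row system with $r_3$ triples and $r_2$ loose pairs whose skeleton has $D$ trees. Then there are feasible weights with
\[
\sum_{u\in R}\log(2a_u)\ge0.3057\,D+\sum_Ch(|C|)+0.066\,r_3-0.095\,r_2,
\]
where $C$ ranges over the firm components.
\end{lemma}

\begin{proof}
Let $R_1$ be the union of the firm pairs. We build up the system in three steps.

\smallskip\noindent\emph{Step 1: the firm pairs.}
We first consider $R_1$ with the firm pairs as its only heads. Then $S(U)$ is a product over the firm components, so let $C$ be one of them. If $|C|\le4$, let its \emph{core} be $C$ itself. If $|C|>4$, let the core be a path of order four in $C$ if there is one. Otherwise $C$ is a star, and the core consists of its centre and three leaves. The vertices of a core of order $2$, $3$ or $4$ receive the weight $0.565$, $0.548$ or $0.541$, respectively. All other vertices of $C$ receive the weight $0.504$.

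If all weights equal $a$, then for the trees of order at most four the value of $S$ is one of
\begin{equation}\label{eq:polys}
1+a,\quad 2+2a,\quad 3+5a+a^2,\quad 5+10a+4a^2,\quad 4+10a+6a^2+a^3 .
\end{equation}
Substituting the weights shows that $a^US(U)\le1$ for all subsets $U$ of the core; see the appendix.

For the other sets $U\subseteq V(C)$ we use induction on $|U|$. Here $|C|>4$, so all weights are at most $\bar a=0.541$. Let $u\in U$ be at maximum distance from the core, and let $p$ be its neighbour in the direction of the core. Then $a_u=0.504$, and $u$ has no neighbour in $U$ other than possibly $p$. If $p\notin U$, then $S(U)=(1+a_u)S(U-u)$ and we are done. If $p\in U$, then
\begin{equation}\label{eq:recursion}
S(U)=(1+a_u)S(U-u)-a_uS'+S(U-u-p),
\end{equation}
where $S'$ is the contribution to $S(U-u)$ of the sets $x$ that contain $p$.

Suppose that $p$ has a neighbour $u'\in U-u$ which has no other neighbour in $U$. Then $S(U-u-p)=(1+a_{u'})S(U-u-p-u')$, and by \eqref{eq:recursion} and induction,
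\[
a^US(U)\le a_u\big(1+a_u+\bar a^2(1+\bar a)\big)<1 .
\]
If there is no such $u'$, then by the choice of $u$ and of the core, $p$ has at most two neighbours in $U-u$. Removing these neighbours from an admissible set keeps it admissible and does not decrease the factor $m$. So the sets that avoid them contribute at least a fraction $(1+\bar a)^{-2}$ of $S(U-u-p)$. Adding $p$ to these sets shows that $S'\ge a_pS(U-u-p)/(1+\bar a)^2$. Therefore
\[
a^US(U)\le a_u\Big(1+a_u+a_p\Big(1-\frac{a_ua_p}{(1+\bar a)^2}\Big)\Big).
\]
The right-hand side increases with $a_p\in[0,\bar a]$ and is less than $1$ at $a_p=\bar a$.

The weights are thus feasible, and $\sum_{u\in V(C)}\log(2a_u)\ge0.3057+h(|C|)$.

\smallskip\noindent\emph{Step 2: the other heads inside $R_1$.}
We add these heads one at a time. Adding $A$ changes $S(U)$ only if $A\subseteq U$, and then it increases it by $S(U\setminus A)$. For such $U$ the new value of $a^US(U)$ is at most $1+a^A$. All weights are at most $0.565$, so this is at most $c_3=1.1804$ if $A$ is a triple, and at most $c_2=1.32$ if $A$ is a loose pair. Dividing the weight of one vertex of $A$ by $c_{|A|}$ restores feasibility.

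\smallskip\noindent\emph{Step 3: the remaining vertices.}
We add the vertices $u\in R\setminus R_1$ one at a time, each together with the heads of which it is the last vertex. Suppose that these are $b_3$ triples and $b_2$ loose pairs. With $\varphi=(1+\sqrt5)/2$, we set $a_u=1/\rho$, where $\rho=\varphi\,c_3^{b_3}c_2^{b_2}$. In particular, all weights stay at most $1/\varphi$. For $U\ni u$ we have
\[
S(U)=(1+a_u)S(U-u)+\sum_{A\colon u\in A\subseteq U}S(U\setminus A),
\]
and so $a^US(U)\le a_u(1+a_u+b_3\varphi^{-2}+b_2\varphi^{-1})$. This is at most $1$ provided that
\begin{equation}\label{eq:rho}
\rho-1/\rho\ge1+b_3\varphi^{-2}+b_2\varphi^{-1}.
\end{equation}
For $b_2=b_3=0$ we have equality. Multiplying any $\rho\ge\varphi$ by $c>1$ increases the left-hand side by $(c-1)(\rho+1/(c\rho))\ge(c-1)(\varphi+1/(c\varphi))$. This exceeds $\varphi^{-2}$ for $c=c_3$ and $\varphi^{-1}$ for $c=c_2$, which proves \eqref{eq:rho}.

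\smallskip
Finally, $\log(2/\varphi)>0.3057$, and there are $D+r_3+r_2$ firm components. Hence
\[
\sum_{u\in R}\log(2a_u)\ge0.3057(D+r_3+r_2)+\sum_Ch(|C|)-r_3\log c_3-r_2\log c_2 .
\]
As $\log c_3<0.2393$ and $\log c_2<0.4006$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:strip}}

Suppose that a firm pair $\{u,u'\}$ meets no other head. It is then a tree of $\cS$ and contributes a separate factor to $N(\cR,T')$. The edges $e$ with $u\in x_e$ form a matching of $T'$, and so do those with $u'\in x_e$. These two matchings share no edge, and they avoid the vertices of $T'$ at which the head $\{u,u'\}$ is used. By Lemma~\ref{lem:ladder}b), the factor is at most
\[
2\cdot3^{t-1}=2^{2t-\omega_2-(t-2)\beta}\le2^{2t-F(2,t)}.
\]
We may therefore remove all such pairs and assume that every firm pair meets another head.

By Lemmas~\ref{lem:columns} and~\ref{lem:two}, it suffices to show that the weights of Lemma~\ref{lem:weights} satisfy
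\begin{equation}\label{eq:credit}
\sum_{u\in R}\log(2a_u)\ge\sum_{T\in\cS}\sigma_{|T|}+\sum_{T\notin\cS}g(T).
\end{equation}
We distribute the lower bound of Lemma~\ref{lem:weights} as credit among the trees. Each tree receives $0.3057$, together with the terms for its firm components, triples and loose pairs. Afterwards, each triple whose third vertex lies in a tree of order two passes $0.009$ to that tree. Each triple $A$ thus retains $g(A)\ge0.057$. Since $h(j)\ge0.011(j-1)$, every tree $T$ has credit at least $g(T)$.

Now let $T\in\cS$ have order $s$. If $s=1$, its credit is $\sigma_1$. For $s\ge2$ we bound the credit in excess of $0.3057$.
\begin{itemize}
\item Let $s=2$. If the head is a triple, the excess is at least $0.057$. If it is a firm pair, then it meets another head, necessarily in the third vertex of a triple. The excess is then at least $0.046+0.009=0.055$.
\item Let $s=3$. The excess is at least $\min\{0.091,\ 0.046+0.057,\ 2\cdot0.057\}=0.091$.
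\item Let $s\ge4$. If $T$ contains a firm component of order at least four, the excess is at least $0.149+0.011(s-4)$. If not, then $T$ has a triple, and its firm pairs earn at least $0.045$ each on average. The excess is then at least $0.057+0.045(s-2)=0.147+0.045(s-4)$.
\end{itemize}
In each case the credit is at least $\sigma_s$, and \eqref{eq:credit} follows.\qed

\subsection{Proof of Proposition~\ref{prop:count}}

We may assume that $k$ is large. For each $d$-critical graph $H$ on $[k]$ we fix a partition as in Lemma~\ref{lem:critical}, and we bound the number of bits needed to describe $H$.

\paragraph{Setting aside some bicliques.}
Call a biclique \emph{wide} if its head has more than $L$ vertices. The bicliques are edge-disjoint and no head is larger than its tail, so the sizes of all sides of wide bicliques sum to at most $k^2/L$. Hence the wide bicliques can be described with $O(k^2L^{-1}\log k)$ bits. The list of the other heads takes $O(kL\log k)$ bits. From now on we fix this list, and all choices concerning heads and trees will depend on the list alone.

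By Theorem~\ref{thm:lovasz}, the listed heads have a skeleton. For each of them choose a set $A'$ with $e(A)\subseteq A'\subseteq A$ and $|A'|=\min\{|A|,3\}$. At most $3k/L$ vertices lie in more than $L$ of the sets $A'$. If $u$ is such a vertex, then the bicliques with $u\in A'$ have pairwise disjoint tails, which can be described with $k\log(k+1)$ bits in total. We describe all these bicliques and set them aside.

By Lemma~\ref{lem:neat}, the remaining sets $A'$ have a skeleton on $[k]$ in which every tree is neat. Its maximum degree is at most $L$. We call its trees of order less than $L$ the \emph{small pieces}. Using Lemma~\ref{lem:cut}, we split the other trees into \emph{large pieces} of order between $L$ and $L^2$. This deletes at most $k/L$ edges. We describe the corresponding bicliques, with $k$ bits each, and set them aside too.

So far we have used $o(k^2)$ bits. We call the remaining bicliques $A\times X_A$ \emph{regular}. They correspond to the edges of the pieces, and there are at most $k-d$ of them. So there are at least $d$ pieces. It remains to bound the number of possibilities for the union $H_0$ of the regular bicliques.

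\paragraph{A normal form.}
Order the pieces so that the small ones come first, by non-decreasing order. The order of the large pieces will be chosen at the end. We claim that, if empty tails are allowed, $H_0$ has a partition with the same heads such that
\begin{equation}\label{eq:normal}
A\not\subseteq X_B\quad\text{whenever $|A|=2$ and $B$ belongs to a later piece than $A$.}
\end{equation}
Indeed, suppose that $A\subseteq X_B$. Then $B$ is disjoint from both $A$ and $X_A$. We replace $X_B$ by $X_B\setminus A$ and $X_A$ by $X_A\cup B$. This moves the edges of $A\times B$ to a biclique of an earlier piece and leaves $H_0$ unchanged. After finitely many such steps, \eqref{eq:normal} holds. It therefore suffices to count the families of tails that satisfy \eqref{eq:normal} and give edge-disjoint bicliques.

\paragraph{The strips.}
For a piece $T'$, let $R$ be the union of the earlier pieces. We define a row system $\cR(T')$ on $R$, whose skeleton consists of these pieces, by taking the head $A'\cap R$ for each regular $A$ that belongs to one of them. This head is a firm pair if $|A|=2$, and a loose pair if $A'$ is a triple whose third vertex is not in $R$.

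A family of tails determines the following data for $T'$.
\begin{itemize}
\item For each edge $e$ of $T'$, with head $B$, the set $x_e=X_B\cap R$.
\item For each vertex $v$ of $T'$, the family $M_v$ of all heads $A'\cap R$ of $\cR(T')$ with $v\in X_A$.
\end{itemize}
The sets $x_e$ are admissible by \eqref{eq:normal}. For each $v$, the members of $M_v$ and the sets $x_e$ with $e\ni v$ are pairwise disjoint, because no edge $uv$ lies in two bicliques. Hence there are at most $N(\cR(T'),T')$ possibilities for these data.

Taken over all pieces, the data tell us whether $v\in X_A$ whenever $v$ lies outside the piece to which $A$ belongs. The remaining information takes at most $kL^2=o(k^2)$ bits. So the number of possibilities for $H_0$ is at most $2^{o(k^2)}\prod_{T'}N(\cR(T'),T')$.

By neatness, the third vertex of a triple of a small piece lies in the same piece or in a strictly smaller one. So no loose pair belongs to a small piece, and Proposition~\ref{prop:strip} applies to $\cR(T')$ with $\cS$ the set of small pieces before $T'$. If $|T'|=1$, then $\cR(T')$ has no heads and $\log N(\cR(T'),T')=0=|R|-|R|F(1,1)$. Write $T\prec T'$ if $T$ precedes $T'$, and let $g_{T'}$ denote the gain in $\cR(T')$. Since $\sum_{T\prec T'}|T||T'|\le\binom k2$, we obtain
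\begin{equation}\label{eq:product}
\sum_{T'}\log N(\cR(T'),T')\le\binom k2-\sum_{\substack{T\prec T'\\ T\text{ small}}}F(|T|,|T'|)-\sum_{\substack{T\prec T'\\ T\text{ large}}}(|T'|-2)\,g_{T'}(T).
\end{equation}

\paragraph{Ordering the large pieces.}
Order the large pieces uniformly at random. Let $T\ne T'$ be large pieces, let $A$ belong to $T$, and condition on $T\prec T'$. If $|A|=2$, the gain of $A$ in $\cR(T')$ is $0.011$. If the third vertex of $A'$ lies in $T$ or in a small piece, the gain is at least $0.057$. If it lies in a large piece $T''\notin\{T,T'\}$, then $T''\prec T'$ with conditional probability $2/3$, and the expected gain is
\[
\tfrac23\cdot0.066-\tfrac13\cdot0.095>0.011 .
\]
The third vertex lies in $T'$ for at most one $T'$ per head, which affects the last sum in \eqref{eq:product} by $O(kL^2)$. The expectation of that sum is therefore at least
\[
\frac12\sum_{(T,T')}0.011\,(|T|-1)(|T'|-2)-O(kL^2),
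\]
where the sum is over ordered pairs of distinct large pieces. We fix an order that attains at least this value.

By \eqref{eq:F}, $F(s,t)=0.011\,st+O(s+t)$. There are at most $k/L$ large pieces, so the sum of $|T|+|T'|$ over all pairs of them is $O(k^2/L)$. Thus, if $s_1\le\dots\le s_D$ are the orders of all pieces, the right-hand side of \eqref{eq:product} is at most
\[
\binom k2-\sum_{i<j}F(s_i,s_j)+o(k^2)\le\binom k2-W(k,d)+o(k^2).
\]
This completes the proof.\qed

\section{The second moment}\label{sec:second}

In this section we prove Theorem~\ref{thm:tame}. Let $\bfk$ be tame, let $\eps$ be as in Definition~\ref{def:tame}, and set $k=k_1+2k_2$. Applying the definition to $(k_1,0)$ and $(0,k_2)$ gives
\begin{equation}\label{eq:sizes}
k_1\le2\log n,\qquad k_2\le\frac{4\log n}{1+\beta}<2.83\log n .
\end{equation}
Fix a partition of $[k]$ with profile $\bfk$. For an injection $\pi\colon[k]\to[n]$, let $\xi_\pi$ be the indicator that the subgraph of $G=\Gnh$ induced on $\pi([k])$ fits the image of this partition. Let $Z=\sum_\pi\xi_\pi$. By \eqref{eq:monotone} and Lemma~\ref{lem:fit}, it suffices to show that whp $Z>0$.

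Consider a set $I\subseteq\pi([k])$. Suppose that it contains $\ell_1$ singles, $\ell_2$ complete pairs, and exactly one vertex from each of $b$ further pairs, so that $|I|=\ell_1+2\ell_2+b$. The next lemma shows that complete parts contribute according to their partial profile, while split pairs contribute little.

\begin{lemma}\label{lem:overlap}
Let $Y_{\pi,I}=\E[\xi_\pi\mid G[I]]/q_{\bfk}$. Then
\[
\E\big[Y_{\pi,I}^2\big]=\frac{(10/9)^{b\ell_2}}{q_{\bfl}}\le\big(2n^{1-\eps}\big)^{|I|}.
\]
\end{lemma}

\begin{proof}
The event $\xi_\pi=1$ imposes separate conditions on disjoint blocks of potential edges, one block inside each pair and one between any two parts. So $\E[Y_{\pi,I}^2]$ is a product over the blocks. Suppose that $j$ potential edges of a block lie inside $I$, and let $\mu$ be the marginal on them of the uniform distribution on the allowed edge sets of the block. Then the block contributes the factor $2^j\sum_y\mu(y)^2$.

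The blocks that lie entirely inside $I$ contribute $1/q_{\bfl}$ together. Between a split pair and a complete pair, $\mu$ takes the values $\frac13,\frac16,\frac16,\frac13$, and the factor is $10/9$. Between a split pair and a single or another split pair, $j=1$ and $\mu$ is uniform, so the factor is $1$. All other blocks have $j=0$. This proves the identity.

By tameness, $1/q_{\bfl}\le2^{\ell_2}n^{(1-\eps)(\ell_1+2\ell_2)}$. By \eqref{eq:sizes}, $(10/9)^{\ell_2}\le n^{1/2}\le n^{1-\eps}$. The inequality follows.
\end{proof}

Now let $\pi,\pi'$ be two injections whose images intersect in $I$. Given $G[I]$, the variables $\xi_\pi$ and $\xi_{\pi'}$ are independent. So by the Cauchy--Schwarz inequality and Lemma~\ref{lem:overlap},
\[
\frac{\E[\xi_\pi\xi_{\pi'}]}{q_{\bfk}^2}=\E\big[Y_{\pi,I}Y_{\pi',I}\big]\le\big(2n^{1-\eps}\big)^{|I|}.
\]
The proportion of pairs $(\pi,\pi')$ with $|I|=j$ is at most $\binom kj(k/n)^j\le(k^2/n)^j$. As $k=O(\log n)$,
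\[
\frac{\E[Z^2]}{\E[Z]^2}\le\sum_{j\ge0}\big(2k^2n^{-\eps}\big)^j=1+o(1).
\]
Theorem~\ref{thm:tame} follows from Chebyshev's inequality.\qed

\section{Optimal profiles}\label{sec:optimal}

We first show that no mixture of tree orders does better than singles and pairs. We then check that the best mixture of singles and pairs is tame.

\subsection{A quadratic inequality}

For $1\le s\le t$, set
\[
f(s,t)=F(s,t)-\frac{s+t}\gamma\qquad\text{and}\qquad\lambda_t=-\frac{f(1,t)}{\sqrt{f(1,1)}},
\]
noting that $f(1,1)=1-2/\gamma>0$.

\begin{lemma}\label{lem:quadratic}
For all $1\le s\le t$ we have $f(s,t)\ge\lambda_s\lambda_t$.
\end{lemma}

\begin{proof}
For $s=1$ there is equality by definition. For $t\ge2$ we have $\lambda_t=\lambda_2+(t-2)\kappa$, where
\[
\lambda_2=\frac{3/\gamma-1}{\sqrt{1-2/\gamma}}\in(0,\,0.099),\qquad\kappa=\frac{1/\gamma-0.3057}{\sqrt{1-2/\gamma}}\in(0,\,0.0837).
\]
So for fixed $s\ge2$ both sides of the claimed inequality are linear in $t\ge s$, and it suffices to verify
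\begin{equation}\label{eq:twochecks}
f(s,s)\ge\lambda_s^2\qquad\text{and}\qquad\sigma_s-1/\gamma\ge\kappa\lambda_s .
\end{equation}

\emph{Case 1: $s=2$.} The first condition reads $(1-2/\gamma)(1+\beta-4/\gamma)\ge(1-3/\gamma)^2$. This simplifies to $\beta(\gamma^2-2\gamma)\ge1$, which holds with equality by \eqref{eq:constants}. For the second, $\sigma_2-1/\gamma>0.0086>0.0837\cdot0.099$.

\emph{Case 2: $s=3$.} Here $0<\lambda_3<0.183$. So $f(3,3)>0.04>\lambda_3^2$ and $\sigma_3-1/\gamma>0.044>\kappa\lambda_3$.

\emph{Case 3: $s=4+j$ with $j\ge0$.} Here $0<\lambda_s<0.267+0.0837j$, and so
\[
\sigma_s-1/\gamma>0.1+0.011j>\kappa\lambda_s .
\]
Moreover, $F(s,s)=2.904+0.742j+0.011j^2$, which gives
\[
f(s,s)\ge0.0934+0.0393j+0.011j^2,\qquad\lambda_s^2\le0.0713+0.0447j+0.0071j^2 .
\]
The difference is at least $0.022-0.0054j+0.0039j^2$, which is positive for all $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:optimal}]
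Let $s_1\le\dots\le s_D\le L^2$ have sum $k$, with $D\ge d$. Then $\sum_is_i^2\le kL^2=o(k^2)$, and as $\lambda_s=O(s)$, also $\sum_i\lambda_{s_i}^2=o(k^2)$. By Lemma~\ref{lem:quadratic},
\[
\sum_{i<j}F(s_i,s_j)\ge\frac{(D-1)k}\gamma+\frac12\Big(\sum_i\lambda_{s_i}\Big)^2-\frac12\sum_i\lambda_{s_i}^2\ge\frac{kd}\gamma-o(k^2).
\]
Furthermore, $\omega_s\ge0.022s$ and $\sigma_s\ge0.011s$ for all $s$, so that $F(s,t)\ge0.011\,st$. Hence
\[
\sum_{i<j}F(s_i,s_j)\ge0.0055\Big(k^2-\sum_is_i^2\Big)\ge\frac{k^2}{200}-o(k^2).\qedhere
\]
\end{proof}

\subsection{The optimal profile is tame}

Let $y_1=\gamma-1/\beta=0.437\ldots$ and $y_2=1/\beta=2.409\ldots$

\begin{lemma}\label{lem:optimaltame}
For every fixed $\eps\in(0,1/2)$, the profile given by $k_i=\lfloor(1-\eps)y_i\log n\rfloor$ for $i=1,2$ is tame.
\end{lemma}

\begin{proof}
The function $\Phi(u,v)=\frac12((u+v)^2+\beta v^2)-u-2v$ is convex. We have $\Phi(0,0)=0$. Also $\Phi(y_1,0)<0$ because $y_1<2$, and $\Phi(0,y_2)<0$ because $(1+\beta)y_2<4$. By \eqref{eq:constants},
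\[
\Phi(y_1,y_2)=\tfrac12\big(\gamma^2-2\gamma-1/\beta\big)=0 .
\]
So $\Phi\le0$ on the rectangle $[0,y_1]\times[0,y_2]$. Given a partial profile $\bfl$, we evaluate this at $(u,v)=\bfl/((1-\eps)\log n)$ and obtain the inequality of Definition~\ref{def:tame}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:final}

Fix $\eps\in(0,1/2)$. Since $y_1+y_2=\gamma$, Lemma~\ref{lem:optimaltame} and Theorem~\ref{thm:tame} show that whp
\[
\sv(\Gnh)\ge(1-\eps)\gamma\log n-2 .
\]

For the other direction, let $d=\lceil(1+\eps)\gamma\log n\rceil$. If $\sv(\Gnh)\ge d$, then $\Gnh$ has a $d$-critical induced subgraph on some number $k\ge d$ of vertices. By Theorem~\ref{thm:count}, for each such $k$ the expected number of these subgraphs is at most
\[
2^{\,k\log n-\max\{(1+\eps)k\log n,\;k^2/200\}+o(k^2)} .
\]
The error term is uniform in $k$ because $k\ge d\to\infty$. If $k\le400\log n$, the exponent is at most $-(\eps-o(1))k\log n$. If $k>400\log n$, it is at most $-(1/400-o(1))k^2$. In both cases the expectation is at most $n^{-\eps k/2}$ for large $n$. Summing over $k$, we find that whp $\sv(\Gnh)<d$.

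As $\eps$ was arbitrary, whp $\sv(\Gnh)=(\gamma+o(1))\log n$.\qed

\appendix
\section{Appendix: Numerical values}

The values below are rounded to the digits shown.

\paragraph{Constants.}
We have $\beta=0.415037$, $1/\beta=2.409421$, $\gamma=2.846462$ and $1/\gamma=0.351313$. In Lemma~\ref{lem:quadratic}, $\sqrt{1-2/\gamma}=0.54532$, $\lambda_2=0.0989$ and $\kappa=0.0836$. Lemma~\ref{lem:two} uses $6-\log19=1.75207$ and $2-\log3.32=0.26882$. Lemma~\ref{lem:overlap} uses $\log(10/9)=0.15200$.

\paragraph{Step 1 of Lemma~\ref{lem:weights}.}
For a tree of order $j$ with constant weight $a$, the polynomials \eqref{eq:polys} give the following values.
\[
\begin{array}{l|c|c|c|c}
\text{tree}&a&S&a^jS&j\log(2a)\\ \hline
\text{single vertex}&0.565&1.565&0.8842&\\
\text{edge}&0.565&3.13&0.9992&0.35265\\
\text{path of order 3}&0.548&6.0403&0.9940&0.39674\\
\text{path of order 4}&0.541&11.5807&0.9920&0.45480\\
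\text{star of order 4}&0.541&11.3244&0.9701&0.45480
\end{array}
\]
The quantity $a^US(U)$ increases with $a$ and is multiplicative over the components of $U$, so the table covers all subsets of a core. With $a_u=0.504$ and $a_p=\bar a=0.541$, the two bounds in the induction step are $0.9853$ and $0.9994$. Finally, $\log(2\cdot0.504)=0.0115$.

\paragraph{Steps 2 and 3 of Lemma~\ref{lem:weights}.}
We have $0.565^3=0.18036$ and $0.565^2=0.3192$. Also $\log c_3=0.23928$, $\log c_2=0.40054$ and $\log(2/\varphi)=0.30576$. The quantity $(c-1)(\varphi+1/(c\varphi))$ equals $0.3863$ for $c=c_3$ and $0.6676$ for $c=c_2$, while $\varphi^{-2}=0.3820$ and $\varphi^{-1}=0.6180$.

\end{document}
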